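\documentclass{article}
\usepackage{amsmath,amssymb}

\def\Crys{\mathrm{Crys}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\tor{\mathrm{tor}}
\def\MF{\mathbf{MF}}
\def\A{\mathbf{A}}
\def\Z{\mathbb{Z}}
\def\Zp{\mathbb{Z}_p}
\def\Qp{\mathbb{Q}_p}
\def\Kbar{\overline{K}}
\def\Rbar{\overline{R}}
\def\kbar{\overline{k}}
\def\ra{\rightarrow}
\newtheorem{thm}{Theorem}

\title{A Kummer-theoretic proof of the Kim--Marshall formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}
\smallskip

Let $A$ be a semi-stable abelian variety over a finite unramified
extension of $\Qp$. Kim and Marshall showed that the $p$-part of its
N\'eron component group is the torsion subgroup of
$R^1\Crys_h(T_pA)$, for $1\leq h\leq p-2$. We give a short proof.
The prolongation theorems for group schemes used in the original
argument are replaced by an elementary count of extensions.

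\medskip
\begin{center}
{\bf La formule de Kim--Marshall par la th\'eorie de Kummer}
\end{center}

{\bf R\'esum\'e}
\smallskip

Soit $A$ une vari\'et\'e ab\'elienne semi-stable sur une extension
finie non ramifi\'ee de $\Qp$. Kim et Marshall ont montr\'e que la
partie $p$-primaire du groupe des composantes de son mod\`ele de
N\'eron est le sous-groupe de torsion de $R^1\Crys_h(T_pA)$, pour
$1\leq h\leq p-2$. Nous en donnons une preuve courte, o\`u un
d\'enombrement \'el\'ementaire d'extensions remplace les
th\'eor\`emes de prolongement pour les sch\'emas en groupes.

\bigskip

Notation:

$p$: an odd prime. $q$: a power of $p$.

$h$: an integer with $1\leq h\leq p-2$.

$K$: a finite unramified extension of $\Qp$, with integers $R$ and
residue field $k$.

$\Kbar$: an algebraic closure, with integers $\Rbar$ and residue
field $\kbar$.

$G=\Gal(\Kbar/K)$, with inertia subgroup $I$.

$A$: an abelian variety over $K$, with N\'eron model $\A$.

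$A_0$: the special fiber of $\A$, with identity component $A_0^0$.

$\Gamma=A_0(\kbar)/A_0^0(\kbar)$, with $p$-primary part $\Gamma(p)$.

\section{Crystalline extensions and Kummer classes}

For a prime $l\neq p$, an $l$-power torsion point of $A$ lies in
$\A(\Rbar)$ exactly when it is unramified. This is the source of
Grothendieck's formula $\Gamma(l)\cong H^1(I,T_lA)_{\tor}$
\cite[\S 11]{sga7}. Kim and Marshall \cite{KM} found the counterpart
at $p$ for semi-stable $A$, in which the functor $\Crys_h$ recalled
below takes the place of inertia invariants. The heart of their
theorem is that a crystalline torsion point of $A$ lies in $\A(\Rbar)$.

To prove this, they show that $\Crys_h(A[q])$ has height at most one
and use the classification of finite flat group schemes to give it a
model over $R$. They map the identity component of that model to $\A$
by Raynaud's prolongation theorem \cite{R}, and then extend the map to
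the whole model by \cite[Lemme 5.9.2]{sga7}. Grothendieck's results on
the finite parts of $A[q]$ and $T_pA$ are used throughout. The other
proof we know is Gunton's \cite{G}. It treats $h=1$ over a base of any
ramification, by means of degeneration theory, log 1-motives and a
full faithfulness theorem of Ozeki.

We work instead with a single point. If $x$ is a crystalline torsion
point, then after an unramified base change
$\sigma\mapsto\sigma x-x$ is a crystalline cocycle with values in the
formal group of $\A$. A count shows that Kummer theory already
accounts for all such cocycles. So $x$ is the sum of a point of the
formal group and a rational point, and both are integral. The argument
treats all $h$ at once, and it quotes no result from \cite{KM},
\cite{R} or \cite{sga7}. Its only input from $p$-adic Hodge theory is
the work of Fontaine and Laffaille, on which the definition of
$\Crys_h$ already rests.

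Let us recall what is needed. An object of $\MF^h$ is an $R$-module
$M$ of finite length, with a filtration
$M=F^0M\supset\dots\supset F^{h+1}M=0$ and Frobenius-semilinear maps
$\phi^i:F^iM\ra M$, such that $\phi^i=p\phi^{i+1}$ on $F^{i+1}M$ and
$\sum\phi^i(F^iM)=M$. We regard $R/q$ as an object with $F^1=0$ and
$\phi^0$ the Frobenius. Fontaine and Laffaille construct a
contravariant functor $V^*$ from $\MF^h$ to finite $\Zp[G]$-modules.
The modules in its essential image are called {\em $h$-crystalline}.

\begin{itemize}
\item[(a)] (\cite[\S\S 1, 3, 6]{FL}; see also \cite[\S 2]{Ra}.)
The category $\MF^h$ is abelian, and its morphisms are strict for the
filtrations. The functor $V^*$ is exact and fully faithful, commutes
with finite unramified extension of $K$, and sends $R/q$ to the
trivial module $\Z/q$. Its essential image is stable under finite
direct sums, submodules and quotients.

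\item[(b)] (\cite[\S 9]{FL}.) The $\Kbar$-points of a finite flat
commutative group scheme of $p$-power order over $R$ form a module
$V^*(M)$, where $F^2M=0$ and $(M,\phi^0)$ is the Dieudonn\'e module of
the special fiber with its Frobenius. Thus $\phi^0$ is nilpotent for a
connected group and bijective for an \'etale one. For the $q$-torsion
of a $p$-divisible group of height $d$ and dimension $g$, the module
$M$ is free of rank $d$ over $R/q$, and $F^1M$ is a direct summand of
rank $g$.
\end{itemize}

\noindent We shall never have to go in the other direction, from a
filtered module to a group scheme.

Following \cite{KM}, for any $\Zp[G]$-module $U$ let $\Crys_h(U)$ be
the sum of the submodules $L$, of finite type over $\Zp$, for which
every $L/p^nL$ is $h$-crystalline. By (a) this is a left exact
functor, and $R^i\Crys_h$ denotes its right derived functors.

Let $N$ be a finite $G$-module killed by $q$. The group $H^1(G,N)$
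classifies the extensions of $\Z/q$ by $N$ that are killed by $q$. A
cocycle $c$ corresponds to
$$N_c=N\oplus\Z/q,\qquad \sigma(y,j)=(\sigma y+jc(\sigma),\,j).$$
We call the class of $c$ {\em crystalline} if $N_c$ is
$h$-crystalline.

Now let $J$ be a commutative formal Lie group over $R$, of dimension
$g$ and finite height $d$. We write $J(R)$ and $J(\Rbar)$ for its
points with coordinates in the maximal ideal. Multiplication by $q$ on
$J$ is finite and flat, so $J(\Rbar)$ is $p$-divisible and the $J[q]$
form a connected $p$-divisible group. Since $K$ is unramified and
$p>2$, the logarithm gives $J(R)\cong(pR)^g$. (For these facts see
\cite[\S\S 2.2, 2.4]{T}.) We have the injective Kummer map
$$J(R)/qJ(R)\hookrightarrow H^1(G,J[q]),\qquad
a\mapsto[\sigma\mapsto\sigma u-u],\quad\mbox{where } qu=a.$$
The next lemma is a finite-level form of a familiar fact
\cite[Example 3.10]{BK}. The count in its proof is a case of Bloch and
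Kato's computation of extensions \cite[Lemma 4.4]{BK}, and strictness
is used as in \cite{KM}.

\medskip

{\bf Lemma.} {\em The crystalline classes in $H^1(G,J[q])$ are exactly
the Kummer classes.}

\medskip

{\em Proof.} Let $a\in J(R)$. The disjoint union of the fibers
$[q]^{-1}(ja)$, $0\leq j<q$, is a finite flat group scheme over $R$:
one adds in $J$, and subtracts $a$ when the sum of the indices is at
least $q$. If $qu=a$ and $c(\sigma)=\sigma u-u$, then
$(y,j)\mapsto y+ju$ identifies $J[q]_c$ with its group of
$\Kbar$-points. So Kummer classes are crystalline, by (b). There are
$Q^g$ of them, where $Q=\#(R/q)$. It therefore suffices to show that
there are at most $Q^g$ crystalline classes.

Write $J[q]=V^*(M)$, and choose a basis $e_1,\dots,e_d$ of $M$ over
$R/q$ whose first $g$ members span $F^1M$. By (a), for each
crystalline class we can fix an extension
$$0\ra R/q\ra E\ra M\ra 0$$
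in $\MF^h$ that gives rise to it, and $qE=0$. By strictness,
$F^iE\ra F^iM$ is bijective for $i\geq1$. Hence $E\ra M$ has exactly
$Q^{d-g}$ linear sections $s$ with $s(F^1M)=F^1E$: the lifts of
$e_1,\dots,e_g$ are forced and the others are arbitrary. To the pair
$(E,s)$ attach the vector $\lambda\in(R/q)^d$ given by
$$\lambda_i=\phi^1(se_i)-s(\phi^1e_i)\quad(i\leq g),\qquad
\lambda_i=\phi^0(se_i)-s(\phi^0e_i)\quad(i>g).$$

Suppose that $(E,s)$ and $(E',s')$ have the same vector. Let
$f:E\ra E'$ be the linear map that is the identity on $R/q$ and
satisfies $fs=s'$. It respects the filtrations. It commutes with
$\phi^1$, and also with $\phi^0$, since $\phi^0=p\phi^1$ on $F^1$. So
$f$ is an isomorphism of extensions, the two classes agree, and
$E=E'$. Now $f-1$ induces a morphism $s'-s:M\ra R/q$ in $\MF^h$. But
$$\Hom_{\MF^h}(M,R/q)=\Hom_G(\Z/q,J[q])=J(R)[q]=0,$$
so $s=s'$. Thus there are at most $Q^d$ pairs, and at most
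$Q^d/Q^{d-g}=Q^g$ crystalline classes. \hfill$\square$

\section{The $p$-part of the component group}

From now on $A$ has semi-stable reduction. Thus $A_0^0$ is an
extension of an abelian variety $B$, of dimension $b$ and $p$-rank
$r$, by a torus of dimension $t$. We take for $J$ the formal group of
$\A$. It has dimension $g=t+b$ and finite height $t+2b-r$. Since $\A$
is smooth, reduction gives an exact sequence
\begin{equation}\label{red}
0\ra J(\Rbar)\ra\A(\Rbar)\ra A_0(\kbar)\ra0 .
\end{equation}

We need one fact about inertia:
\begin{equation}\label{inertia}
\sigma x-x\in J[q]\qquad\mbox{for all } x\in A[q],\ \sigma\in I.
\end{equation}
This is a well-known form of Grothendieck's orthogonality theorem
\cite[\S 5]{sga7} (see also \cite[\S 4]{CG}), and it follows quickly
from the Weil pairing. Let $J^m$ be the multiplicative part of
$J[p^\infty]$, and let $J'$ be the Cartier dual of $J^m$, which is
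\'etale. Both have height $t+r$, because $B$ is isogenous to its dual.
The Weil pairing of a polarization of $A$ gives a $G$-map
$$\psi:T_pA\ra\Hom(T_pJ^m,\Zp(1))=T_pJ'$$
with finite cokernel. By (a) and (b), every $G$-map $J[q]\ra J'[q]$ is
zero, since it comes from a morphism whose source has $\phi^0$
bijective and whose target has $\phi^0$ nilpotent. So $\psi$ kills
$T_pJ$. Writing $V_p=T_p\otimes\Qp$, we get a surjection
$V_pA/V_pJ\ra V_pJ'$ between spaces of the same dimension $t+r$. Hence
$V_pA/V_pJ$ is unramified, and so is its quotient
$A[p^\infty]/J[p^\infty]$. This proves (\ref{inertia}).

\begin{thm}[Kim--Marshall]
Let $K$ be a finite unramified extension of $\Qp$, and let $A/K$ be an
abelian variety with semi-stable reduction. For every $h$ with
$1\leq h\leq p-2$ there is a canonical isomorphism
$$\Gamma(p)\cong R^1\Crys_h(T_pA)_{\tor}.$$
\end{thm}

{\em Proof.} Let $P$ be the group of $p$-power torsion points in
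$\A(\Rbar)$.

\medskip

{\bf Claim:} $\Crys_h(A[p^\infty])=P$.

\medskip

{\em Proof.} The schematic closure in $\A$ of the finite $G$-module
$P[q]$ is a flat subgroup scheme. It is finite over $R$, since all its
$\Kbar$-points extend to $\Rbar$ and $\A$ is separated. So $P[q]$ is
$h$-crystalline by (b).

Conversely, let $x$ lie in a finite $h$-crystalline submodule
$C\subset A[q]$. We may enlarge $C$ to contain $J[q]$. By
(\ref{inertia}), the stabilizer of $x$ modulo $J[q]$ is
$G'=\Gal(\Kbar/K')$ for a finite unramified extension $K'/K$, with
integers $R'$, say. So $c(\sigma)=\sigma x-x$ is a cocycle of $G'$
with values in $J[q]$. Its class is crystalline, because
$(y,j)\mapsto(y+jx,j)$ embeds the $G'$-module $J[q]_c$ in
$C\oplus\Z/q$. By the Lemma, applied over $K'$, it is the class of
$\sigma\mapsto\sigma u-u$ for some $u\in J(\Rbar)$. After changing $u$
by an element of $J[q]$, we have
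$$\sigma x-x=\sigma u-u\qquad\mbox{for all }\sigma\in G'.$$
Therefore $x-u\in A(K')$, and $A(K')=\A(R')$ by the N\'eron mapping
property. Thus $x=u+(x-u)$ lies in $\A(\Rbar)$, which proves the
Claim.

\medskip

The rest is formal, and uses the same long exact sequence as
\cite{sga7} and \cite{KM}. By (\ref{red}), the map
$\A(\Rbar)\ra\Gamma$ is onto, and its kernel is an extension of
$A_0^0(\kbar)$ by $J(\Rbar)$. Both of these groups are $p$-divisible,
the first because $A_0^0$ is semi-abelian. Taking $p$-power torsion
therefore gives an exact sequence
$$0\ra P^0\ra P\ra\Gamma(p)\ra0$$
with $P^0$ divisible. On the other hand, the Claim and the sequence
$0\ra T_pA\ra V_pA\ra A[p^\infty]\ra0$ give an exact sequence
$$\Crys_h(V_pA)\stackrel{\alpha}{\longrightarrow}P\longrightarrow
R^1\Crys_h(T_pA)\longrightarrow R^1\Crys_h(V_pA).$$
The outer terms are $\Qp$-vector spaces, as $p$ is invertible on
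$V_pA$, and $P$ is torsion. So $R^1\Crys_h(T_pA)_{\tor}$ is the
cokernel of $\alpha$.

The image of $\alpha$ is divisible and $\Gamma$ is finite, so this
image lies in $P^0$. Conversely, $T_pP^0/qT_pP^0=P^0[q]$ is
$h$-crystalline for every $q$. Hence $\Crys_h(V_pA)$ contains
$V_pP^0=\bigcup_n p^{-n}T_pP^0$, which maps onto $P^0$. The cokernel of
$\alpha$ is therefore $P/P^0=\Gamma(p)$. \hfill$\square$

\bigskip

{\bf Remark.} The integer $h$ enters only through (a), since the count
in the Lemma does not depend on it. Semi-stability is used only to
compute the heights of $J$ and $J^m$ and to divide by $p$ in
$A_0^0(\kbar)$. That $K$ is unramified is needed for (a), (b) and the
logarithm, so the argument does not recover Gunton's extension of the
case $h=1$ to ramified fields.

\end{document}
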